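\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}

\title[Birational automorphisms in positive characteristic]{On the group of birational automorphisms of a singular variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14E07, 14G17, 14F30}

\begin{document}

\begin{abstract}
Let $X$ be a projective variety over an algebraically closed field of characteristic $p>0$. Assume that the top Witt vector cohomology of $X$ survives on a smooth alteration, or that $X$ is a separable cover of a smooth non-uniruled projective variety. We show that $\Bir(X)$ acts by pseudo-automorphisms on a suitable model and is a Jordan group. The dimension, the prime $p$ and the singularities of $X$ are arbitrary.
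\end{abstract}

\maketitle

\section{Introduction.}

The group $\Bir(X)$ of birational transformations of a variety $X$ can be very large, but in characteristic zero it is well controlled as soon as $X$ is not uniruled. Prokhorov and Shramov \cite{PS} showed that it then acts on a quasi-minimal model by isomorphisms in codimension one. They deduced that it is {\it Jordan}, i.e., its finite subgroups have normal abelian subgroups of bounded index. By means of the same models Jelonek \cite{Jel} proved that a non-uniruled quasi-affine variety has a finite automorphism group.

One would like to have these results in characteristic $p$. Chen and Shramov \cite{CS} proved the Jordan property for $\Bir(X)$ if $X$ is a surface of non-negative Kodaira dimension, and for $\Aut(X)$ if $X$ is a smooth projective variety of non-negative Kodaira dimension. Hu \cite{Hu} obtained a weaker property of $\Aut(X)$ for all projective $X$. Cantat and Cornulier \cite{CC} asked, in any characteristic, for which $X$ the whole of $\Bir(X)$ acts by isomorphisms in codimension one on some model, and they answered this for surfaces.

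In higher dimension two tools are missing. One is the minimal model program. The other is resolution of singularities, which is known up to dimension three \cite{CP} and has been announced for large $p$ \cite{PeS}. We use neither of them. Our result is:

\begin{theo}\label{main}
Let $X$ be a variety of dimension $n\ge 1$ over an algebraically closed field of characteristic $p>0$. Assume that there is a separable generically finite dominant map $X\dashrightarrow X_0$ (for instance a birational one), where $X_0$ is a projective variety with one of the following properties:

{\rm a)} $X_0$ is smooth and $K_{X_0}$ is pseudo-effective;

{\rm b)} for some generically finite surjective morphism $f:Y\to X_0$ with $Y$ smooth and projective, the map $f^*:H^n(X_0,W\OO_{X_0})\to H^n(Y,W\OO_Y)$ is non-zero.

\noindent Then:

{\rm 1)} $X$ is birational to a smooth quasi-projective variety $U$ such that every birational transformation of $U$ is an isomorphism in codimension one, and every line bundle on $U$ has a finite dimensional space of sections;

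{\rm 2)} $\Bir(X)$ has a normal subgroup $G_0$ with finite commutator subgroup such that $\Bir(X)/G_0$ embeds in some $GL_r(\mathbb Z)$;

{\rm 3)} $\Bir(X)$ is Jordan, and its finite subgroups have bounded order if the Albanese variety of $X$ is trivial;

{\rm 4)} every quasi-affine variety birational to $X$ has a finite automorphism group.
\end{theo}

A smooth non-uniruled projective variety satisfies a), by \cite{MM} and the duality theorem of \cite{BDPP} (see \cite{FL} for characteristic $p$). The cover $X$ may be wildly ramified, and in general no smooth projective model of it is known. In b) the singularities of $X_0$ are arbitrary as well, and smooth alterations $Y$ always exist by \cite{dJ}. Condition b) allows us to treat inseparable covers. It can also be verified by counting points on a singular model.

\begin{cor}\label{maincor}
Assertions {\rm 1)--4)} hold in each of the following cases:

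{\rm i)} $X$ has a generically finite dominant rational map, possibly inseparable, to a smooth projective variety $X_1$ with $H^n(X_1,W\OO_{X_1})\otimes\mathbb Q\neq 0$;

{\rm ii)} $X=X_1\otimes\overline{\mathbb F}_q$, where $X_1$ is projective over $\mathbb F_q$, and the zeta function of $X_1$ has a reciprocal zero or pole $\alpha$ such that $|\alpha|=q^{n/2}$ and $\alpha/q$ is not an algebraic integer.
\end{cor}

Non-vanishing of $H^n(W\OO)\otimes\mathbb Q$ is the usual cohomological obstruction to uniruledness (see \cite{Es}, \cite{PZ}). We do not prove the theorem for every non-uniruled variety: the case of those which are covered by neither a) nor b) remains open.

The main difficulty is that birational maps could send a fixed divisor to deeper and deeper divisors over a singular point. We exclude this by constructing pluricanonical forms whose order of vanishing grows with the depth of the divisor. N\'eron desingularization then yields an open variety $U$, which takes over the role of the quasi-minimal model. The last step, from $U$ to finiteness statements, follows \cite{PS} and \cite{Jel}.

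\section{Terminology.}

The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are irreducible and reduced. Let $K=k(X)$ and $n=\dim X$. A {\it model} of $K$ is a variety whose function field is identified with $K$.

A {\it prime divisor} of $K$ is a prime divisor $E$ on some normal model. Two of them are identified if they define the same valuation $\ord_E$. We write $\D$ for the set of prime divisors of $K$, and $\D(V)$ for the set of those which appear on a normal model $V$. For any two normal models these sets differ by finitely many elements. Every finite subset of $\D$ is contained in $\D(V)$ for some normal projective $V$. We call $E$ {\it exceptional} over $V$ if it has a center on $V$ of codimension at least two. If $Z$ is a Cartier divisor on a projective model of a subfield of $K$, then $\ord_E Z$ is the order of a local equation of $Z$ at the center of $E$.

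The group $\Bir(X)$ acts on $\D$ by $\ord_{gE}(\varphi)=\ord_E(\varphi\circ g)$. It also acts on models, by changing the identification with $K$, and $\D(gV)=g\D(V)$. A {\it pseudo-automorphism} is a birational transformation which restricts to an isomorphism between two open sets with complements of codimension at least two.

An {\it $m$-canonical form} is a non-zero element $\theta$ of $(\Omega^n_{K/k})^{\otimes m}$. Its order $\ord_E\theta$ is computed on any model which is smooth at the generic point of $E$. On a normal projective variety with a very ample divisor $H$ we put $\deg D=D\cdot H^{n-1}$ for a Weil divisor $D$. For a Weil divisor $D$ on a normal variety, $L(D)$ consists of $0$ and the rational functions $\varphi$ with $(\varphi)+D\ge 0$. The Albanese variety is the one which is universal for rational maps.

\section{Minimal divisors.}

In this section we prove a finiteness result for divisors which cannot be contracted to a smooth point.

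\begin{defi}
A prime divisor of $K$ is minimal if it is exceptional over no smooth model. We write $E\succ F$ if there is a smooth model $V$ such that $F\in\D(V)$, the divisor $E$ is exceptional over $V$, and the center of $E$ lies on $F$. A set $\mathcal B\subset\D$ is bounded if $\sup_{E\in\mathcal B}|\ord_E\varphi|<\infty$ for every $\varphi\in K^*$.
\end{defi}

Smooth models need not be complete here. Minimality and the relation $\succ$ are invariant under $\Bir(X)$. If $E$ is not minimal, then $E\succ F$ for some $F$.

\begin{lem}\label{neron}
Let $v:K^*\to\mathbb Z$ be a valuation which is trivial on $k$. Then its valuation ring $R$ contains the coordinate ring of a smooth affine model of $K$.
\end{lem}

\begin{proof}
This is clear if $v=0$. Otherwise $R$ is a discrete valuation ring, with a uniformizer $t$. The extension $k[t]_{(t)}\subset R$ has ramification index one and a separable residue extension. Since $t$ is not a $p$-th power, $K$ is separable over $k(t)$.

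Take a finitely generated $k[t]$-algebra $A\subset R$ with fraction field $K$. It is generically smooth over $k[t]$. Let $\mathfrak p\subset A$ be the center of $v$, and replace $A$ by $A[\mathfrak p/t]\subset R$. N\'eron's desingularization theorem (\cite{Ar}, Section 4) says that, under the conditions just checked, finitely many such steps make $A$ smooth over $k[t]$ at the center of $v$. It remains to invert a suitable element outside this center.
\end{proof}

\begin{pr}\label{bounded}
Let $X$ be a normal projective model of $K$. A bounded set of minimal divisors has only finitely many elements outside $\D(X)$.
\end{pr}

\begin{proof}
Suppose that $\mathcal B\subset\D\setminus\D(X)$ is an infinite bounded set of minimal divisors. Choose a non-principal ultrafilter on $\mathcal B$, and let $v(\varphi)$ be the limit of $\ord_E\varphi$ along it. Then $v:K^*\to\mathbb Z$ is a valuation. Let $V=\operatorname{Spec}A$ be the model given by Lemma \ref{neron}.

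The algebra $A$ is finitely generated, so $\ord_E\ge 0$ on $A$ for infinitely many $E\in\mathcal B$. Such an $E$ has a center on $V$, and by minimality $E\in\D(V)$. This is impossible, since $\D(V)\setminus\D(X)$ is finite.
\end{proof}

\section{Witt vectors and canonical forms.}

For an $n$-dimensional variety $V$ the ringed space $W_jV=(V,W_j\OO_V)$ is a scheme of finite type over $W_j(k)$, which is proper if $V$ is. Let $\pi$ be its structure morphism and put
$$\omega_{j,V}=\mathcal H^{-n}(\pi^!W_j(k)).$$
We denote by $[x]$ the Teichm\"uller lift and by $\Fr$ the Frobenius of $W_jV$. We need the following consequences of Grothendieck duality \cite{RD}.

(D1) The sheaf $\omega_{j,V}$ is coherent, is compatible with restriction to open sets, and has no non-zero local sections supported in dimension less than $n$. Hence it is a subsheaf of its generic stalk $\omega_{j,K}$, which depends only on $K=k(V)$. For a prime divisor $E$ of $K$ we get a stalk $\omega_{j,E}\subset\omega_{j,K}$.

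(D2) A proper generically finite surjective morphism $f:V'\to V$ has a $W_j\OO_V$-linear trace $\Tr:f_*\omega_{j,V'}\to\omega_{j,V}$. It is compatible with restriction to open subsets of $V$. If $V$ is projective, then $H^0(V,\omega_{j,V})$ is the $W_j(k)$-dual of $H^n(V,W_j\OO_V)$, and $\Tr$ is dual to $f^*$.

(D3) The subsheaf $\mathcal Hom(\OO_V,\omega_{j,V})\subset\omega_{j,V}$ is $\omega_{1,V}$. For normal $V$ it is the sheaf of $n$-forms without poles.

(D4) Duality for $\Fr$ gives an additive map $C:\omega_{j,K}\to\omega_{j,K}$. It preserves $\omega_{j,V}$ for every model $V$, and $C(\Fr(x)\beta)=xC(\beta)$ for $x\in W_j(K)$.

The proof of the next lemma adapts to Witt vectors the argument of Smith \cite{Sm} that $F$-rational rings are pseudo-rational. For related uses of the sheaves $\omega_j$ see \cite{CR} and \cite{TWY}.

\begin{lem}\label{key}
Let $Y$ be a smooth projective variety, $Z$ an effective divisor on $Y$ and $j\ge1$. There is $\varepsilon>0$ with the following property. Let $F$ be a prime divisor of $k(Y)$, let $\alpha$ be a germ of $\omega_{j,Y}$ at the center of $F$, and let $x\in k(Y)$ satisfy $\ord_Fx\ge-\varepsilon\ord_FZ$. Then $[x]\alpha\in\omega_{j,F}$.
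\end{lem}

\begin{proof}
Let $z$ denote a local equation of $Z$. We first show that for large $e$
\begin{equation}\label{surj}
C^e([z]\,\omega_{j,Y})=\omega_{j,Y}.
\end{equation}
Consider the injection $W_j\OO_Y\to\Fr^e_*([z]^{-1}W_j\OO_Y)$ given by Frobenius, and let $Q$ be its cokernel. Filter both sheaves by the powers of the Verschiebung. The maps on the graded pieces are the direct images under $\Fr^i$ of
$$\OO_Y\to\Fr^e_*\OO_Y(p^iZ),\qquad 0\le i<j.$$
Choose $p^e$ larger than the multiplicity of $p^{j-1}Z$ at any point. Then $z^{p^i}\notin\mathfrak m_y^{[p^e]}$ for all closed points $y$. Thus these maps of locally free sheaves are injective on all fibers, and $Q$ has a filtration with locally free $\OO_Y$-modules as quotients. Therefore $Q$ is a maximal Cohen--Macaulay module on the Cohen--Macaulay scheme $W_jY$, and $\mathcal Ext^1(Q,\omega_{j,Y})=0$. Applying $\mathcal Hom(-,\omega_{j,Y})$ we obtain (\ref{surj}).

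Next we show that germs of $\omega_{j,Y}$ at the center of $F$ lie in $\omega_{j,F}$. Let $\mu:Y'\to Y$ be a birational morphism, with $Y'$ normal projective and $F\in\D(Y')$. By (D2), $N=\mu_*\omega_{j,Y'}$ is a coherent subsheaf of $\omega_{j,Y}$, and the two agree generically. Hence $N\supset[z']\,\omega_{j,Y}$ for some effective divisor $Z'$ with local equation $z'$. By (D4) the sheaf $N$ is stable under $C$. Now (\ref{surj}) for $Z'$ gives $N=\omega_{j,Y}$.

Finally, fix $e$ for which (\ref{surj}) holds for $Z$, and put $\varepsilon=p^{-e}$. Write $\alpha=C^e([z]\beta)$, where $\beta$ is a germ of $\omega_{j,Y}$. Then
$$[x]\alpha=C^e([x^{p^e}z]\beta).$$
Here $\ord_F(x^{p^e}z)\ge0$ and $\beta\in\omega_{j,F}$, so the right hand side lies in $\omega_{j,F}$.
\end{proof}

For $j=1$ the lemma says that a generator $\omega$ of $\Omega^n_Y$ at the center of $F$ satisfies
\begin{equation}\label{izumi}
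\ord_F\omega\ge\lfloor\varepsilon\ord_FZ\rfloor .
\end{equation}
Condition b) carries an estimate of this kind over to a singular variety:

\begin{pr}\label{witt}
Let $X_0$ be a normal projective variety with property {\rm b)}. Then there is a non-zero $n$-form $\theta$ on $X_0$ such that for every effective Cartier divisor $Z$ on $X_0$ there is $\varepsilon>0$ with
$$\ord_E\theta\ge\lfloor\varepsilon\ord_EZ\rfloor\quad\text{for all prime divisors $E$ of }k(X_0).$$
\end{pr}

\begin{proof}
On a projective variety the cohomology groups of $W_j\OO$ have finite length, so $H^n(W\OO)=\varprojlim H^n(W_j\OO)$. Hence
$$f_j^*:H^n(X_0,W_j\OO)\to H^n(Y,W_j\OO)$$
is non-zero for some $j$. Take the least such $j$. The Verschiebung gives an exact sequence
$$H^n(X_0,W_{j-1}\OO)\to H^n(X_0,W_j\OO)\to H^n(X_0,\OO)\to0,$$
and it commutes with pull-back. Since $f^*_{j-1}=0$, the map $f_j^*$ factors through $H^n(X_0,\OO)$. By (D2) and (D3) there is $\alpha\in H^0(Y,\omega_{j,Y})$ such that $\theta=\Tr\alpha$ is a non-zero section of $\omega_{1,X_0}$.

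Let $\varepsilon$ be given by Lemma \ref{key} for $f^*Z$. For a prime divisor $E$ choose $x\in k(X_0)$ with $\ord_Ex=-\lfloor\varepsilon\ord_EZ\rfloor$. Every prime divisor $F$ of $k(Y)$ above $E$ satisfies $\ord_Fx\ge-\varepsilon\ord_Ff^*Z$, and so $[x]\alpha\in\omega_{j,F}$. Apply (D2) to the normalization in $k(Y)$ of a normal model containing $E$. We get
$$x\theta=\Tr([x]\alpha)\in\omega_{j,E}.$$
By (D3) the $n$-form $x\theta$ has no pole along $E$, which is the required inequality.
\end{proof}

\section{Varieties with a canonical weight.}

We now isolate the properties of orders of vanishing which will be used.

\begin{defi}
A canonical weight on $K$ is a function $\sigma:\D\to[0,\infty)$ such that:

{\rm (W1)} if $E\succ F$, then $\sigma(E)\ge\sigma(F)+1$;

{\rm (W2)} $\sum_{E\in\D(V)}\sigma(E)\deg E\le\deg K_V$ for every normal projective model $V$ and every very ample divisor on $V$;

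{\rm (W3)} for every $M$ the set $\{E:\sigma(E)\le M\}$ is bounded.
\end{defi}

\begin{pr}\label{exist}
If $X$ satisfies the assumptions of Theorem \ref{main}, then $k(X)$ has a canonical weight.
\end{pr}

\begin{proof}
Put $K_0=k(X_0)\subset K$. We may assume that $X_0$ is normal, since in case b) the morphism $f$ factors through the normalization. Fix an effective ample Cartier divisor $A$ on $X_0$.

We claim that there are $m_i$-canonical forms $\theta_i$ of $K_0$ and integers $a_i\ge0$, with $a_i/m_i\to0$, which have the following property. For every effective Cartier divisor $Z$ on $X_0$ there is $\varepsilon>0$ such that
\begin{equation}\label{down}
\ord_F\theta_i\ge m_i\lfloor\varepsilon\ord_FZ\rfloor-a_i\ord_FA
\end{equation}
for all $i$ and all prime divisors $F$ of $K_0$. In case b) take $m_i=1$, $a_i=0$ and the form of Proposition \ref{witt}. In case a) the divisor $iK_{X_0}+A$ is big. Take a non-zero section $\theta_i$ of some multiple $a_i(iK_{X_0}+A)$, put $m_i=ia_i$, and use (\ref{izumi}).

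Since $K/K_0$ is separable, the forms $\theta_i$ remain non-zero on $K$. Let $E\in\D$ lie above $F$, with ramification index $e$. An $n$-form with a simple pole along $F$ is a regular multiple of $\frac{dt}{t}\wedge du_2\wedge\dots\wedge du_n$, with $t$ and the $u_l$ regular along $F$. So it has at most a simple pole along $E$. It follows that
$$\ord_E\theta_i+m_i\ge e(\ord_F\theta_i+m_i).$$
Together with (\ref{down}) this gives
\begin{equation}\label{up}
\ord_E\theta_i\ge m_i\max\{0,\ \varepsilon\ord_EZ-1\}-a_i\ord_EA .
\end{equation}

On a given normal model only finitely many divisors have $\ord_EA>0$. If the model $V$ is projective and $T\subset\D(V)$ is finite, then (\ref{up}) implies
$$\sum_{E\in T}\ord_E\theta_i\cdot\deg E\le m_i\deg K_V+a_i\sum_{E\in\D(V)}\ord_EA\cdot\deg E .$$
In particular each sequence $\ord_E\theta_i/m_i$ is bounded. Let $\sigma(E)$ be its limit along a fixed non-principal ultrafilter on $\mathbb N$. Then $\sigma\ge0$ and (W2) holds.

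By (\ref{up}) we also have $\varepsilon\ord_EZ\le\sigma(E)+1$. Any $\varphi\in K^*$ satisfies a monic equation over $K_0$. If $Z$ bounds the poles of its coefficients, then $\ord_E\varphi\ge-\ord_EZ$ for all $E$. Applying this to $\varphi$ and $1/\varphi$ we get (W3).

It remains to check (W1). Let $E\succ F$ on a smooth model $V$, let $\xi$ be the center of $E$, and let $\omega$ generate $\Omega^n_V$ at $\xi$. A birational morphism is not \'etale along a divisor which it contracts, so $\ord_E\omega\ge1$. Write $\theta_i=\varphi_i\omega^{m_i}$. Choose $0\ne h\in\OO_{V,\xi}$ with $\ord_{F'}h\ge\ord_{F'}A$ for all $F'\in\D(V)$ through $\xi$. By (\ref{up}) we have $h^{a_i}\varphi_i\in\OO_{V,\xi}$. On this ring $\ord_E\ge\ord_F$, because a local equation of $F$ vanishes at $\xi$. Therefore
$$\ord_E\theta_i\ge m_i+\ord_F\theta_i+a_i(\ord_Fh-\ord_Eh).$$
Dividing by $m_i$ and passing to the limit we obtain (W1).
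\end{proof}

\begin{lem}\label{ruled}
If $k(X)$ has a canonical weight, then $X$ is not ruled.
\end{lem}

\begin{proof}
Suppose that $V=B\times\mathbb P^1$ is a model, with $B$ normal and projective. Let $H_B$ be the pull-back of a very ample divisor on $B$. With respect to $aH_B+B\times\{0\}$ we have $\deg K_V<0$ for large $a$. This contradicts (W2).
\end{proof}

\section{The Open Minimal Model.}

As in \cite{CC}, we look for an invariant set of prime divisors which differs from $\D(X)$ by a finite set. The resulting model is open, but its linear systems behave like those of a complete variety.

\begin{theo}\label{model}
Assume that $K=k(X)$ has a canonical weight. Then there is a smooth quasi-projective model $U$ such that:

{\rm 1)} every element of $\Bir(X)$ is a pseudo-automorphism of $U$;

{\rm 2)} $\dim L(D)<\infty$ for every divisor $D$ on $U$.
\end{theo}

\begin{proof}
We may assume that $X$ is normal and projective. Fix a very ample divisor on $X$ and put $M=\deg K_X$. Let $\sigma$ be a canonical weight and define
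$$\tau(E)=\sup_{g\in\Bir(X)}\sigma(gE).$$
Let $V$ be a normal projective model. Condition (W2) for the models $gV$, which are all isomorphic to $V$, shows that $\tau\le\deg K_V$ on $\D(V)$. Thus $\tau$ is finite, and $\tau\le M$ on $\D(X)$. The function $\tau$ is invariant under $\Bir(X)$, it satisfies (W1), and $\tau\ge\sigma$. Consider the invariant set
$$S=\{E\in\D:\ E\text{ is minimal and }\tau(E)\le M\}.$$

By (W3) the set $S$ is bounded, so $S\setminus\D(X)$ is finite by Proposition \ref{bounded}. An element of $\D(X)\setminus S$ is not minimal, so it has $\sigma\ge1$ by (W1). By (W2) there are at most $M$ such elements.

Choose a normal projective model $\overline U$ with $S\subset\D(\overline U)$. Remove from it the singular locus and the finitely many prime divisors which are not in $S$. We obtain a smooth model $U$ with $\D(U)=S$. For $g\in\Bir(X)$ and $E\in S$, the map $g$ identifies the local rings of $U$ at $E$ and at $gE$. Hence $g$ and $g^{-1}$ are local isomorphisms at all points of codimension one. This proves 1).

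Now fix a divisor $D$ on $U$. We claim that for every $E\in\D$ with $\tau(E)\le M$ there is an integer $c(E)$ such that
$$\ord_E\varphi\ge-c(E)\quad\text{for all }\varphi\in L(D).$$
We use induction on $\lfloor\tau(E)\rfloor$. If $E$ is minimal, then $E\in S$, and we take for $c(E)$ the coefficient of $E$ in $D$. This includes the case $\tau(E)<1$.

Otherwise $E$ is exceptional over a smooth model $V$, with center $\xi$. Every $F\in\D(V)$ through $\xi$ has $\tau(F)\le\tau(E)-1$, so $c(F)$ is already defined. All but finitely many of these $F$ lie in $S$ and do not occur in $D$, and for them $c(F)=0$. Hence there is $0\ne h\in\OO_{V,\xi}$ with $\ord_Fh\ge c(F)$ for all these $F$. By normality $hL(D)\subset\OO_{V,\xi}$, and we can take $c(E)=\ord_Eh$. This proves the claim.

The claim applies to all $E\in\D(X)$, and $c(E)=0$ for almost all of them. Thus $L(D)\subset L(D')$ for a Weil divisor $D'$ on the projective variety $X$, and 2) follows.
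\end{proof}

\section{Main Result.}

In this section $k(X)$ has a canonical weight, and $U\subset\overline U$ are as in the proof of Theorem \ref{model}. The group $G=\Bir(X)$ acts on divisors of $U$ and on $\Cl(U)=\Pic(U)$. We begin with a version for $U$ of an argument used in \cite{Jel} and \cite{PS}.

\begin{pr}\label{finite}
Let $D$ be a divisor on $U$ such that the ratios of elements of $L(D)$ generate $K$. Then the group $G_D=\{g\in G:g^*D\sim D\}$ is finite.
\end{pr}

\begin{proof}
The finite dimensional space $L(D)$ maps $U$ birationally onto a non-degenerate projective variety $X'\subset\mathbb P^N$. If $g^*D=D+(\varphi)$, then $\psi\mapsto\varphi\cdot(\psi\circ g)$ is a linear automorphism of $L(D)$. Hence $g$ is the restriction of a projective transformation preserving $X'$.

All such transformations form a linear algebraic group, which acts faithfully on $X'$. A variety with a non-trivial action of a connected linear algebraic group is ruled, in any characteristic (\cite{Ros}, \cite{Pop}). By Lemma \ref{ruled} our group is finite.
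\end{proof}

\begin{theo}\label{weight}
If $k(X)$ has a canonical weight, then assertions {\rm 1)--4)} of Theorem \ref{main} hold for $X$.
\end{theo}

\begin{proof}
Assertion 1) is Theorem \ref{model}.

2) Let $a:U\to B$ be the Albanese map. It is a morphism, since $U$ is smooth. Pull-back identifies $\Pic^0(B)$ with the group of algebraically trivial Weil divisor classes on $\overline U$, and the quotient of $\Cl(\overline U)$ by this group is finitely generated (\cite{La}, Chapters IV and VI; \cite{LN}). The restriction $\Cl(\overline U)\to\Cl(U)$ is surjective, with a finitely generated kernel. Put $P=a^*\Pic^0(B)\subset\Cl(U)$. Then $N=\Cl(U)/P$ is finitely generated, and $P$ is the quotient of $\Pic^0(B)$ by a finitely generated subgroup. In particular there is a number $s$ such that every finite subgroup of $P$ is generated by $s$ elements.

Each $g\in G$ induces an automorphism of the variety $B$. Hence it preserves $P$ and acts on $N$. Let $G_0$ consist of those $g$ which act trivially on $N$ and by translations on $B$. Then $G/G_0$ embeds in $\Aut(N)\times\Aut(B,0)$. The first factor has a subgroup of finite index isomorphic to some $GL_l(\mathbb Z)$, and the second acts faithfully on the lattice $\operatorname{End}(B)$. So $G/G_0$ embeds in some $GL_r(\mathbb Z)$.

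Let $D$ be the restriction to $U$ of a very ample divisor on $\overline U$. Translations act trivially on $\Pic^0(B)$, so $G_0$ acts trivially on $P$. Therefore
$$\chi:G_0\to P,\qquad\chi(g)=[g^*D-D],$$
is a homomorphism. Its kernel lies in $G_D$, so by Proposition \ref{finite} it has finite order $d$. It contains the commutator subgroup of $G_0$.

3) Let $\Gamma\subset G$ be a finite subgroup and put $\Gamma_0=\Gamma\cap G_0$. By Minkowski's theorem $[\Gamma:\Gamma_0]$ is bounded in terms of $r$. The group $\Gamma_0$ is generated by $s+d$ elements, and each of them has at most $d$ conjugates in $\Gamma_0$. Hence the center of $\Gamma_0$ has index at most $d^{s+d}$ in $\Gamma_0$ (this is Klyachko's argument from \cite{PS}, Lemma 2.8). This center is an abelian normal subgroup of $\Gamma$, so $G$ is Jordan. If $B=0$, then $P=0$ and $|\Gamma_0|\le d$.

4) Let $V$ be a quasi-affine model. Automorphisms lift to the normalization, so we may assume that $V$ is normal. The finite set $\D(U)\setminus\D(V)$ is invariant under $\Aut(V)$. Let $D$ be the sum of its elements. Every regular function on $V$ lies in $L(mD)$ for some $m$, and finitely many such functions generate $K$. Thus Proposition \ref{finite} applies to $mD$ for large $m$, and $\Aut(V)\subset G_{mD}$ is finite.
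\end{proof}

Theorem \ref{main} follows from Proposition \ref{exist} and Theorem \ref{weight}.

\begin{proof}[Proof of Corollary \ref{maincor}]
In both cases we check b) for a projective model of $X$. For a projective variety $V$ over a perfect field, $H^i(V,W\OO_V)\otimes\mathbb Q$ is functorially the part of slope less than one of the rigid cohomology $H^i_{rig}(V)$, by \cite{BBE}. If $V$ is smooth, then rigid cohomology is rational crystalline cohomology.

i) We may assume that $X$ is projective and that $X\to X_1$ is a morphism. Take a smooth projective alteration $Y\to X$. By Poincar\'e duality $H^n_{rig}(X_1)\to H^n_{rig}(Y)$ is injective. So $H^n(X_1,W\OO)\to H^n(Y,W\OO)$ is non-zero, and it factors through $H^n(X,W\OO)$.

ii) By \cite{De}, $\alpha$ is an algebraic integer of weight $n$. The zeta function has rational coefficients, so we may replace $\alpha$ by a conjugate in $\overline{\mathbb Q}_p$ whose valuation is less than that of $q$. By the trace formula \cite{EL}, $\alpha$ is an eigenvalue of Frobenius on some $H^i_{rig}(X_1)$. Its slope is less than one and $H^i(X_1,W\OO)=0$ for $i>n$, hence $i\le n$.

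By \cite{dJ} there is a proper hypercovering $Y_\bullet\to X_1$ with smooth projective terms, where $Y_0\to X_1$ is an alteration. By \cite{Ts} it gives a spectral sequence
$$H^b_{rig}(Y_c)\Rightarrow H^{b+c}_{rig}(X_1),$$
and $H^b_{rig}(Y_c)$ is pure of weight $b$ by \cite{KM}. It follows that $i=n$, and that the kernel of $H^n_{rig}(X_1)\to H^n_{rig}(Y_0)$ has weights less than $n$. An eigenvector for $\alpha$ therefore survives on $Y_0$. After extending scalars to $\overline{\mathbb F}_q$, condition b) holds for some component of $Y_0$.
\end{proof}

\end{document}
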